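\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\CL}{\mathcal L}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Divergence of step heights in lattice models of\\ molecular beam epitaxy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional Das Sarma--Tamborenea and Clarke--Vvedensky models of
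epitaxial growth. Combining an anti-concentration bound with a Littlewood--Paley
decomposition, we prove that the mean step height diverges with time and with the size
of the system, and that the infinite system has no stationary state with steps bounded in
mean. The violation of Family--Vicsek scaling seen in simulations is therefore permanent.
We also prove the bounds $\alpha\ge1$, $\beta\ge1/3$ and $z\ge3$ on the scaling
exponents, which exclude the two-loop values attributed to these models. We do not obtain
matching upper bounds.
\end{abstract}

\section{Introduction}

This paper proves that the local roughness of two standard one-dimensional models for
molecular beam epitaxy never saturates. Both models describe a crystal by integer heights
$h_x(t)$ which evolve according to
\begin{equation}\label{e:main}
dh_x=\bigl(1+\Delta\mu_x(h)\bigr)\,dt+d(\text{martingale})\;,
\end{equation}
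where $x$ runs through $\Z$ or through a ring of $L$ sites. Here $\Delta$ is the lattice
Laplacian, and the ``chemical potential'' $\mu_x$ is a bounded function of the heights
near $x$.

In the model of Das Sarma and Tamborenea \cite{DT91} (DT), a newly arrived atom may move
once, by one site, in order to find a lateral bond. In the model of Clarke and Vvedensky
\cite{CV87} (CV), all surface atoms hop with Arrhenius rates. A survey can be found in
\cite{Kr97}. Both are usually placed in the universality class of the
Villain--Lai--Das Sarma equation \cite{Vi91,LD91}
\begin{equation}\label{e:VLDS}
\partial_th=-\partial_x^4h+\partial_x^2(\partial_xh)^2+\text{white noise}\;.
\end{equation}
The width of the surface is expected to grow like $t^\beta$ and to reach a value of order
$L^\alpha$ after a relaxation time $L^z$. For \eqref{e:VLDS}, a one-loop renormalisation
group calculation gives $\alpha=1$, $\beta=1/3$ and $z=3$. Janssen \cite{Ja97} found at two
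loops that $\alpha\approx0.97$ and $z\approx2.94$, so that $\beta=\alpha/z$ is slightly
less than $1/3$.

According to the scaling hypothesis of Family and Vicsek \cite{FV85}, the roughness
measured in a fixed window, and in particular the mean step height $\E|h_1-h_0|$, should
stay bounded as $t,L\to\infty$. Simulations show instead that the steps keep growing,
with a very broad distribution \cite{Kr94,DLKG96}. This is known as \emph{anomalous
scaling}, and it has been debated for thirty years whether it persists. A scaling argument
in favour of persistence was proposed in \cite{Lo99}. On the other hand, the anomalous
multiscaling of the steps was interpreted as a very long transient in
\cite{DKDD97,DP97}, and it was argued in \cite{LCG05} that local models cannot have
intrinsic anomalous roughening. The numerical studies \cite{AR13,LAFA19} conclude that
the scaling is asymptotically normal. The second of them treats both our models and
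reports local roughness exponents between $0.96$ and $0.98$, in agreement with
\cite{Ja97}. All these works are numerical or heuristic, and we know of no rigorous result
on the question.

We show that the mean step height does not saturate. It is at least $c\sqrt{\log t}$ at
every large time, at least $c\log t$ on average over $[0,t]$, and at least $c\log L$ in
the stationary state of the ring. We also show that none of the three exponents can be
smaller than its one-loop value. Whether the steps grow like a power of $t$ or of
$\log t$ is not decided here.

The mechanism is the following. The variation of the slope of $h$ across a window of
length $\ell$ is driven by a noise whose variance per unit time is of order $\ell^{-3}$. By
\eqref{e:main}, its drift is $\ell^{-3}$ times the variation of $\mu$ on the same scale.
Each dyadic scale therefore contributes to the slope an amount which is at least inversely
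proportional to its contribution to $\mu$. Since $\mu$ is bounded, the latter
contributions are square summable, and so the former are not.

Several ingredients are known. The absence of a tilt-dependent current and the Laplacian
form of the drift are familiar in the physics literature, see \cite{KPS93,PK96,Kr97}.
That dimension one is marginal for all nonlinearities $\partial_x^2(\partial_xh)^{2n}$
was observed in \cite{BDK96}. Exponent inequalities were derived from bounds on the surface
current by Rost and Krug \cite{RK97}, for deterministic mound coarsening. We estimate
small-ball probabilities by Esseen's method \cite{Es66}, and the idea of collecting a
contribution from each dyadic scale goes back to Roth's work on discrepancy \cite{Ro54}.

We proceed as follows. Section~\ref{s:not} defines the models and states the results.
In Section~\ref{s:proof} we deduce the main theorem from an estimate on a single scale,
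which is established in Section~\ref{s:time}. Section~\ref{s:stat} constructs and studies
the stationary state of the ring, and two lemmas are deferred to Section~\ref{s:tech}.

\section{Notation and statement of the main result}
\label{s:not}

Let $\Lambda=\Z/L\Z$ with $L\ge3$, or $\Lambda=\Z$, in which case we put $L=\infty$.
Functions on the ring are identified with periodic functions on $\Z$. For $h\in\Z^\Lambda$
we call $s_x=h_{x+1}-h_x$ the \emph{steps}. For a function $f$ of an integer or a real
variable, we write $\Delta f(x)=f(x+1)-2f(x)+f(x-1)$.

We consider Markov processes $h(t)$ in which an atom is added at $x$ with rate $p_x(h)$
and hops from $x$ to a neighbouring site $y$ with rate $q_{xy}(h)$. With $e_x$ denoting the
indicator function of $x$, the generator is
\[
\CL f(h)=\sum_xp_x(h)\bigl(f(h+e_x)-f(h)\bigr)
+\sum_x\sum_{y=x\pm1}q_{xy}(h)\bigl(f(h-e_x+e_y)-f(h)\bigr)\;.
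\]
The precise meaning of \eqref{e:main} is

\begin{assumption}\label{a:main}
There are a constant $M$ and functions $\mu_x(h)$ such that $0\le p_x,q_{xy}\le M$,
$|\mu_x|\le M$, and
\begin{equation}\label{e:grad}
p_x+\sum_{y=x\pm1}(q_{yx}-q_{xy})=1+\Delta\mu_x\;.
\end{equation}
If $\Lambda=\Z$, then $p_x$, $q_{xy}$ and $\mu_x$ depend only on the heights within some
fixed distance of $x$.
\end{assumption}

Under this assumption the process is given by the usual graphical construction, and
Dynkin's formula holds for bounded functions of finitely many heights.

\medskip\noindent\textbf{The DT model.}
A site $x$ is a \emph{kink} if $\max(h_{x-1},h_{x+1})>h_x$. Let $\chi_x$ be the indicator
of this event. Atoms arrive at each site with rate $1$. An atom stays where it arrives if
that site is a kink, or if neither neighbour is a kink. Otherwise it is deposited at a
neighbouring kink, chosen uniformly. It never moves again, so $q=0$. Atoms are thus
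diverted from $x$ to $x\pm1$ with rate
\[
j_{x,x\pm1}=(1-\chi_x)\,\chi_{x\pm1}\bigl(1-\tfrac12\chi_{x\mp1}\bigr)\;,
\]
and $p_x=1+\sum_{y=x\pm1}(j_{yx}-j_{xy})$. Put
\[
\mu_x=(1-\chi_x)\bigl(1-\tfrac12\chi_{x-1}\chi_{x+1}\bigr)\;.
\]
Then $j_{x,x+1}-j_{x+1,x}=\mu_x-\mu_{x+1}$. Indeed, both sides vanish if
$\chi_x=\chi_{x+1}$, both equal $1-\frac12\chi_{x-1}$ if $(\chi_x,\chi_{x+1})=(0,1)$, and
the remaining case is symmetric. Hence \eqref{e:grad} holds.

\medskip\noindent\textbf{The CV model.}
Fix $D>0$ and $\vartheta\in(0,1)$, and let $n_x$ be the number of $y\in\{x-1,x+1\}$ with
$h_y\ge h_x$. The rates are
\[
p_x=1\;,\qquad q_{x,x\pm1}=\mu_x=\tfrac12D\,\vartheta^{n_x}\;,
\]
and \eqref{e:grad} is immediate.

\medskip
In both models the steps form a Markov process of their own. The following fact is
proved in Section~\ref{s:stat}.

\begin{proposition}\label{p:ex}
For the DT and CV models on any ring, the step process has a unique invariant probability
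measure $\pi_L$. This measure has moments of all orders, and the law of $s(t)$ converges
to it in total variation from every initial condition.
\end{proposition}

For integers $r,R\ge1$ and $m\ge0$, we measure the roughness in a window of $R$ sites by
\[
A_{r,R}(h)=\frac1R\sum_{x=0}^{R-1}\frac{|h_{x+r}-h_x|}{r}\;,\qquad
W^{(m)}_R(h)=\min_{\deg P\le m}\Bigl(\frac1R\sum_{x=0}^{R-1}\bigl(h_x-P(x)\bigr)^2\Bigr)^{1/2}.
\]
Thus $A_{1,R}$ is the average step height, $W_R=W_R^{(0)}$ is the usual width, and
$W_R^{(m)}$ is the width after removal of a polynomial trend. We denote by $\nu_t$ the law
of $h(t)$, and we set $\bar\nu_t=t^{-1}\int_0^t\nu_\tau\,d\tau$. We can now state

\begin{theorem}\label{t:main}
Let Assumption~\ref{a:main} hold, and fix $\eps>0$ and $m\ge0$. There are constants
$c>0$ and $N_0$, depending only on $\eps$, $m$ and $M$, with the following property.
For every initial law, every $r\ge1$, $R\le L$ and $t>0$ such that
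\[
N:=\frac{\min(R,t^{1/3})}{r}\ge N_0\;,
\]
one has
\begin{align}
\nu_t\bigl(A_{r,R}\ge c\sqrt{\log N}\bigr)&\ge1-\eps\;,\label{e:A1}\\
\bar\nu_t\bigl(A_{r,R}\ge c\log N\bigr)&\ge1-\eps\;,\label{e:A2}\\
\nu_t\bigl(W_R^{(m)}\ge c\min(R,t^{1/3})\bigr)&\ge1-\eps\;.\label{e:W}
\end{align}
\end{theorem}

The question raised in the introduction is answered by

\begin{corollary}\label{c:main}
For the DT model, and for the CV model with arbitrary parameters, there is $c>0$ such
that the following holds.
\begin{enumerate}
\item[(i)] On $\Z$, starting from a flat surface, we have for all large $t$
\[
\E|s_0(t)|\ge c\sqrt{\log t}\;,\qquad \frac1t\int_0^t\E|s_0(\tau)|\,d\tau\ge c\log t\;.
\]
\item[(ii)] Under $\pi_L$ we have $\E|h_r-h_0|\ge c\,r\log(L/r)$ for $1\le r\le cL$.
\item[(iii)] The step process on $\Z$ has no invariant probability measure with
$\sup_x\E|s_x|<\infty$.
\item[(iv)] If a probability measure on $\Z$ is a limit point of the law of $s_0$, either as
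$t\to\infty$ in {\rm(i)} or as $L\to\infty$ in {\rm(ii)}, then its first absolute moment
is infinite.
\end{enumerate}
\end{corollary}

On the ring there is in addition an exact relation, similar to the four-fifths law of
turbulence, which yields bounds with explicit constants. We write $\mu_*$ for the maximum
of $\mu_0$, so that $\mu_*=1$ for DT and $\mu_*=D/2$ for CV.

\begin{theorem}\label{t:ring}
For both models we have, under $\pi_L$,
\begin{equation}\label{e:law}
\E\bigl[\mu_0\,(h_0-h_r)\bigr]=\frac{r(L-r)}{4L}+\E q_{01}\;,\qquad 0<r<L\;,
\end{equation}
as well as
\begin{equation}\label{e:expl}
\E W_L\ge\frac{L^2-1}{12\,\mu_*L}\;,\qquad
\bigl(\E s_0^2\bigr)^{1/2}\ge\frac{\log(L/2)}{\pi\mu_*}\;.
\end{equation}
Moreover, for every $\eps>0$ there is $c>0$ such that, for all large $L$, all
deterministic initial conditions and all $t\le cL^3$, the total variation distance between
the law of $s(t)$ and $\pi_L$ is at least $1-\eps$.
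\end{theorem}

\begin{remark}
The bound \eqref{e:W} with $R=L$ gives $\alpha\ge1$ and $\beta\ge1/3$. The last part of
Theorem~\ref{t:ring} gives $z\ge3$ for the exponent of the mixing time. Suppose furthermore
that $\E W_R^{(m)}(h(t))\le CR^{\alpha_{\rm loc}}t^\kappa$ for all $R,t\ge1$, as in the usual
description of anomalous scaling. Taking $R=\lceil t^{1/3}\rceil$ in \eqref{e:W} shows that
$\kappa\ge(1-\alpha_{\rm loc})/3$. A local exponent below $1$ is therefore incompatible
with $\kappa=0$.
\end{remark}

\begin{remark}
Theorem~\ref{t:main} also covers the DT model with noise reduction \cite{PD98}, where a
site grows only after it has been selected $k$ times. The numbers of selections $H_x$
satisfy Assumption~\ref{a:main} with the potential $\mu_x(\lfloor H/k\rfloor)$, and the
heights differ from $H/k$ by less than $1$. The theorem does not cover \eqref{e:VLDS}
itself, nor the conserved restricted solid-on-solid model simulated in \cite{AR04}, in which
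an atom can travel arbitrarily far. We make no claim about the two-loop correction in those
cases.
\end{remark}

\section{Proof of the main result}
\label{s:proof}

The heart of the argument is a bound on the probability that the surface is nearly flat
on one given scale. It requires no moments, and this is why the initial law in
Theorem~\ref{t:main} can be arbitrary.

Let $8\le\ell\le L/2$ and $K\ge1$. We call a smooth function $G\colon\R\to\R$ a
\emph{$(K,\ell)$-profile} if it is supported in an interval of length $\ell$ and
\begin{equation}\label{e:profile}
\|G^{(k)}\|_\infty\le K\ell^{-k}\quad(0\le k\le4)\;,\qquad
\sum_{z\in\Z}\bigl(\Delta G(z)\bigr)^2\ge K^{-1}\ell^{-3}\;.
\end{equation}
With such a function we associate the observables
\[
Y(h)=\sum_{z\in\Z}h_z\,\Delta G(z)\;,\qquad
B(h)=\ell^3\sum_{z\in\Z}\mu_z(h)\,\Delta^2G(z)\;.
\]
They measure the variation on the scale $\ell$ of the slope and of the chemical potential,
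respectively. Note that $Y$ depends only on the steps, and that $|B|\le2KM$. The proof of
the next theorem is the subject of Section~\ref{s:time}.

\begin{theorem}\label{t:scale}
There is a constant $C$, depending only on $K$ and $M$, such that for every
$(K,\ell)$-profile, every initial law, and all $y\in\R$, $a\ge1/\ell$, $\delta\in(0,1)$ and
$t>0$,
\begin{align}
\nu_t\bigl(|Y-y|\le a\bigr)
&\le C\Bigl(\delta+\frac1\ell+\frac{a^2\ell^3}{\delta^2t}+\frac a\delta\Bigr)\;,\label{e:sc1}\\
\bar\nu_t\bigl(|Y-y|\le a\bigr)
&\le C\Bigl(\delta+\frac1\ell+\frac{a^2\ell^3}{\delta^2t}
+\frac a\delta\int|B|\,d\bar\nu_t\Bigr)\;.\label{e:sc2}
\end{align}
\end{theorem}

To combine different scales we use the Littlewood--Paley theorem
\cite[Theorem~6.1.2]{Gr14} in the following form. For $\psi\in C_c^\infty(\R)$ with
$\int\psi=0$, put
\[
T^\psi_\ell f(x)=\frac1\ell\int_\R\psi\Bigl(\frac{y-x}\ell\Bigr)f(y)\,dy\;,\qquad
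S^\psi f=\Bigl(\sum_{j\in\Z}\bigl|T^\psi_{2^j}f\bigr|^2\Bigr)^{1/2}.
\]
Then there is a constant $C_\psi$ such that, for all $f\in L^1(\R)\cap L^2(\R)$ and $b>0$,
\begin{equation}\label{e:LP}
\|S^\psi f\|_{L^2}\le C_\psi\|f\|_{L^2}\;,\qquad
\bigl|\{x:S^\psi f(x)>b\}\bigr|\le\frac{C_\psi}{b}\|f\|_{L^1}\;.
\end{equation}
The first inequality will be applied to the chemical potential and the second one to the
slope. We fix once and for all a non-zero smooth function $\Psi$ with support in
$[\frac14,\frac34]$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The constants $C$ in this proof depend only on $M$ and $m$. We shall choose
$\delta\in(0,1)$ small in terms of $\eps$ and these constants, and then $N_0$ large in terms
of $\delta$ and $m$.

We begin with \eqref{e:A1} and \eqref{e:A2}. Let $J$ be the set of powers of $2$ in the
interval $[rN^{1/3},rN^{2/3}]$, and let $n$ be its cardinality. For $N_0$ large we have
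$\frac14\log N\le n\le N$, and every $\ell\in J$ satisfies
\begin{equation}\label{e:scales}
\max(8,\delta^{-2})\le\ell\le R/2\;,\qquad r/\ell\le N^{-1/3}\;,\qquad\ell^3/t\le1/N\;.
\end{equation}
For $\ell\in J$ and real $x\in[0,R/2]$, define
\[
G_{\ell,x}(y)=\frac1r\sum_{k=0}^{r-1}\Psi\Bigl(\frac{y-x-k}{\ell}\Bigr)\;.
\]
This function is supported in $[x,x+\ell]$, and
$\ell^2\Delta G_{\ell,x}(z)=\Psi''((z-x)/\ell)+O(r/\ell)$. Consequently
\[
\ell^3\sum_z\bigl(\Delta G_{\ell,x}(z)\bigr)^2=\int(\Psi'')^2+O(r/\ell)\;,
\]
so that, for $N_0$ large, $G_{\ell,x}$ is a $(K,\ell)$-profile with an absolute constant
$K$. Let $Y_{\ell,x}$ and $B_{\ell,x}$ be the corresponding observables.

Both are Littlewood--Paley coefficients. A summation by parts gives
\[
Y_{\ell,x}=-\sum_z\frac{h_{z+r}-h_z}{r}
\Bigl(\Psi\Bigl(\frac{z+1-x}\ell\Bigr)-\Psi\Bigl(\frac{z-x}\ell\Bigr)\Bigr)\;.
\]
Since $[x,x+\ell]\subset[0,R]$, this means that
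\begin{equation}\label{e:Yrep}
Y_{\ell,x}=-T_\ell^{\Psi'}f(x)\;,\qquad
f(y)=\one_{[0,R)}(y)\,\frac{h_{\lfloor y\rfloor+r}-h_{\lfloor y\rfloor}}{r}\;,\qquad
\|f\|_{L^1}=R\,A_{r,R}\;.
\end{equation}
Next, let $\varrho$ be the fourfold convolution of $\one_{[-1/2,1/2]}$. It is
non-negative, its integer translates sum to $1$, and
$\Delta^2G(z)=\int\varrho(y-z)\,G^{(4)}(y)\,dy$ for every smooth $G$. Therefore
\[
B_{\ell,x}=T_\ell^{\Psi^{(4)}}g(x)\;,\qquad
g(y)=\one_{[0,R)}(y)\,\frac1r\sum_{k=0}^{r-1}\sum_z\mu_z\,\varrho(y+k-z)\;,
\]
and $\|g\|_{L^2}^2\le M^2R$. Write $\langle\,\cdot\,\rangle$ for the uniform average over
$(\ell,x)\in J\times[0,R/2]$. The first inequality in \eqref{e:LP} shows that, for every
configuration $h$,
\begin{equation}\label{e:Bsmall}
\bigl\langle|B_{\ell,x}|\bigr\rangle\le\bigl\langle B_{\ell,x}^2\bigr\rangle^{1/2}
\le\frac{C}{\sqrt n}\;.
\end{equation}

For $a>0$, let $\Theta_a(h)=\langle\one_{\{|Y_{\ell,x}|\le a\}}\rangle$. We average
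\eqref{e:sc1} with $a=\delta^2$, and \eqref{e:sc2} with $a=\delta^2\sqrt n$, over
$(\ell,x)$. By \eqref{e:scales} and \eqref{e:Bsmall}, each of the resulting terms is at most
$C\delta$. Markov's inequality then gives
\begin{equation}\label{e:Theta}
\nu_t\bigl(\Theta_{\delta^2}>\tfrac14\bigr)\le C\delta\;,\qquad
\bar\nu_t\bigl(\Theta_{\delta^2\sqrt n}>\tfrac14\bigr)\le C\delta\;.
\end{equation}
Consider now a configuration with $\Theta_a\le\frac14$. The points $x\in[0,R/2]$ such that
$|Y_{\ell,x}|\le a$ for more than half of the scales $\ell\in J$ form a set of measure at most
$R/4$. At all other points of $[0,R/2]$ we have $S^{\Psi'}f>a\sqrt{n/2}$, by
\eqref{e:Yrep}. The second inequality in \eqref{e:LP} yields
$R/4\le CRA_{r,R}/(a\sqrt n)$, that is,
\[
\Theta_a\le\tfrac14\quad\Longrightarrow\quad A_{r,R}\ge a\sqrt n/C\;.
\]
Together with \eqref{e:Theta}, this proves \eqref{e:A1} and \eqref{e:A2} as soon as
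$C\delta\le\eps$.

For \eqref{e:W} one scale is enough. Put $\xi=\min(R,t^{1/3})\ge N_0$,
$k=\lfloor\xi/(2m+2)\rfloor$ and $\ell=(m+1)k$, so that $\xi/4\le\ell\le\xi/2$. Define
\[
G(y)=\sum_{j=0}^m(-1)^j\binom mj\Psi\Bigl(\frac yk-j\Bigr)\;.
\]
The summands have disjoint supports, so for $N_0$ large this is a $(K,\ell)$-profile with
$K$ depending only on $m$, and $\Delta G$ is supported in $(0,\ell)$. Since $G$ is an
$m$th difference with integer step, $\sum_zP(z)\Delta G(z)=0$ for every polynomial $P$ of
degree at most $m$. Let $Y_i$ be the observable associated with $G(\cdot-i\ell)$, for
$0\le i<\lfloor R/\ell\rfloor$. Subtracting the optimal polynomial from $h$ and applying
the Cauchy--Schwarz inequality on each interval $(i\ell,(i+1)\ell)$, we get
\[
\sum_iY_i^2\le C\ell^{-3}R\,\bigl(W_R^{(m)}\bigr)^2\;.
\]
By \eqref{e:sc1}, $\nu_t(|Y_i|\le\delta^2)\le C\delta$ for each $i$. With probability at
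least $1-2C\delta$, half of the $|Y_i|$ thus exceed $\delta^2$. On this event the left-hand
side is at least $\delta^4R/(4\ell)$, whence $W_R^{(m)}\ge\delta^2\ell/C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
We use Theorem~\ref{t:main} with $\eps=\frac12$. For a flat initial condition the law
$\nu_t$ is translation invariant, and so is $\pi_L$, by uniqueness. In both cases
$\E A_{r,R}=\E|h_r-h_0|/r$. Statement (i) follows with $r=1$ and $R\ge t^{1/3}$.

If the steps are started from an invariant measure, their law under $\bar\nu_t$ is that
measure. We may then take $t\ge R^3$ in \eqref{e:A2}. This gives (ii) with $R=L$. It also
gives (iii), because $\sup_x\E|s_x|\ge\E A_{1,R}\ge\frac c2\log R$ for all large $R$.

For (iv), fix $R\ge N_0$. By translation invariance, the laws of $(s_0,\dots,s_{R-1})$ are
tight along the sequence in question. By \eqref{e:A1}, each of their limit points gives mass
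at least $\frac12$ to $\{A_{1,R}\ge c\sqrt{\log R}\}$. The limit law of $s_0$ therefore has
first absolute moment at least $\frac c2\sqrt{\log R}$, and $R$ is arbitrary.
\end{proof}

\section{The time-dependent case}
\label{s:time}

In this section we follow the characteristic function of $Y$ in time. Lemma~\ref{l:gen}
below shows that the deposition noise damps it, and that it can be sustained, up to a small
error, only by $B$.

\begin{proof}[Proof of Theorem~\ref{t:scale}]
For $0<\lambda\le\ell$, put
\[
F_\lambda(t)=\E\,e^{i\lambda Y(h(t))}\;,\qquad
\gamma=\frac{\lambda^2}2\sum_z\bigl(\Delta G(z)\bigr)^2\ge\frac{\lambda^2}{2K\ell^3}\;.
\]
Dynkin's formula and Lemma~\ref{l:gen} give
\[
F_\lambda(t)=e^{-\gamma t}F_\lambda(0)+\int_0^te^{-\gamma(t-\tau)}
\int\bigl(i\lambda\ell^{-3}B+\CE\bigr)e^{i\lambda Y}\,d\nu_\tau\,d\tau\;,
\]
where $|\CE|\le C\gamma/\ell$. Since $\lambda\ell^{-3}\le2K\gamma/\lambda$, it follows that
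\begin{equation}\label{e:F}
|F_\lambda(t)|\le e^{-\gamma t}+\frac C\ell
+\frac C\lambda\int_0^t\gamma e^{-\gamma(t-\tau)}\int|B|\,d\nu_\tau\,d\tau\;.
\end{equation}
Using $|B|\le2KM$ and $e^{-\gamma t}\le1/(\gamma t)$, we obtain
\begin{equation}\label{e:F1}
|F_\lambda(t)|\le C\Bigl(\frac{\ell^3}{\lambda^2t}+\frac1\ell+\frac1\lambda\Bigr)\;.
\end{equation}
If instead we average \eqref{e:F} in time and exchange the two time integrals, we find
\begin{equation}\label{e:F2}
\Bigl|\int e^{i\lambda Y}d\bar\nu_t\Bigr|
\le C\Bigl(\frac{\ell^3}{\lambda^2t}+\frac1\ell+\frac1\lambda\int|B|\,d\bar\nu_t\Bigr)\;.
\end{equation}

It remains to pass to small-ball probabilities. The function
\[
w\mapsto\int_0^1(1-v)\cos(vw)\,dv=\frac{1-\cos w}{w^2}
\]
is non-negative, and it exceeds $\frac14$ for $|w|\le1$. Evaluating it at $w=(Y-y)/a$, we
see that every probability measure $\nu$ satisfies
\[
\nu\bigl(|Y-y|\le a\bigr)\le4\int_0^1\Bigl|\int e^{ivY/a}\,d\nu\Bigr|\,dv
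\le4\delta+4\sup_{\delta/a\le\lambda\le1/a}\Bigl|\int e^{i\lambda Y}d\nu\Bigr|\;.
\]
As $1/a\le\ell$, we may insert \eqref{e:F1} or \eqref{e:F2}, which gives \eqref{e:sc1} and
\eqref{e:sc2}.
\end{proof}

\section{The stationary case}
\label{s:stat}

We now restrict ourselves to the DT and CV models on a ring. The steps live in the
countable set $\{s\in\Z^\Lambda:\sum_xs_x=0\}$. With $\bar h$ denoting the mean height,
we define on this set
\[
V=1+\sum_{x\in\Lambda}(h_x-\bar h)^2\;,\qquad
\CD=\sum_{x\in\Lambda}s_x\,(\mu_{x+1}-\mu_x)\;.
\]
The sublevel sets of $V$ are finite. Every term of $\CD$ is non-negative: if $s_x>0$,
then $\mu_x=0$ in the DT model and $n_x\ge1\ge n_{x+1}$ in the CV model, and the case
$s_x<0$ is symmetric. We shall also use that, in both models, $p_x\ge1$ whenever $x$ is
a kink.

\begin{proof}[Proof of Proposition~\ref{p:ex}]
In this proof, constants may depend on $L$ and on an integer $n\ge1$. The total jump
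rate is at most $3ML$, and a jump changes $\sqrt V$ by at most $2$. From \eqref{e:grad} we get
\[
\CL V\le2\sum_x(h_x-\bar h)\,\Delta\mu_x+C=-2\CD+C\;.
\]
Since the jumps of $V$ are $O(\sqrt V)$, the binomial formula gives
$\CL V^n\le V^{n-1}(C-2n\CD)$. The number of jumps in $[0,1]$ is dominated by a Poisson
variable. This justifies Dynkin's formula for $V^n$, and it shows that
$\E_sV^{n-1}(s(t))\le CV^{n-1}(s)$ for $t\le1$. Hence
\[
\E_sV^n(s(1))\le V^n(s)+CV^{n-1}(s)-2n\,\E_s\int_0^1\bigl(V^{n-1}\CD\bigr)(s(t))\,dt\;.
\]
By Lemma~\ref{l:diss} below, there is a finite set $\mathcal K$ such that
\begin{equation}\label{e:drift}
\E_sV^n(s(1))\le V^n(s)-V^{n-1}(s)+C\,\one_{\mathcal K}(s)\;.
\end{equation}

A surface which is not flat has a kink, and a deposition there lowers
$\sum_x(\max h-h_x)$ by one. The flat state can therefore be reached from every state in
unit time. Thus the chain observed at integer times is $\psi$-irreducible and aperiodic, and
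finite sets are small. By \cite[Theorem~14.0.1]{MT09}, such a chain satisfying
\eqref{e:drift} has a unique invariant probability measure $\pi_L$, which integrates
$V^{n-1}$ and attracts every initial state in total variation. Uniqueness makes $\pi_L$
invariant in continuous time. The distance to $\pi_L$ is non-increasing in $t$, so the
convergence holds in continuous time as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ring}]
By uniqueness, $\pi_L$ is invariant under translations and under the reflection
$h_x\mapsto h_{-x}$. Hence $\E q_{xy}=\bar q$ is the same for all pairs of neighbours, and
$\E p_x=1$ by \eqref{e:grad}. For $k=2\pi j/L$ with $0<j<L$, write
$\hat h_k=L^{-1/2}\sum_xe^{-ikx}h_x$, define $\hat\mu_k$ likewise, and put
$\omega_k=4\sin^2(k/2)$. The quantity $\hat h_k$ is a linear function of the steps, and
\[
\CL|\hat h_k|^2=-2\omega_k\operatorname{Re}\bigl(\hat h_k\overline{\hat\mu_k}\bigr)
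+\frac1L\sum_xp_x+\frac{\omega_k}L\sum_x\sum_{y=x\pm1}q_{xy}\;.
\]
Since $\pi_L$ is invariant and has second moments, the left-hand side has mean zero. Thus
\begin{equation}\label{e:Fourier}
\E\operatorname{Re}\bigl(\hat h_k\overline{\hat\mu_k}\bigr)=\frac1{2\omega_k}+\bar q\;.
\end{equation}
By the symmetries of $\pi_L$ and Parseval's identity,
\[
\E\bigl[\mu_0(h_0-h_r)\bigr]
=\frac1L\sum_{k\ne0}(1-\cos kr)\Bigl(\frac1{2\omega_k}+\bar q\Bigr)\;.
\]
For $0<r<L$ we have $L^{-1}\sum_{k\ne0}(1-\cos kr)=1$ and
\[
\frac1L\sum_{k\ne0}\frac{1-\cos kr}{\omega_k}=\frac{r(L-r)}{2L}\;,
\]
because both sides vanish at $r=0$ and $r=L$ and have second difference $-1/L$ in between.
This proves \eqref{e:law}.

The spatial standard deviation of $\mu$ is at most $\mu_*/2$. Averaging \eqref{e:law} over
$r$ and using the Cauchy--Schwarz inequality, we therefore get
\[
\frac{L^2-1}{24L}\le\E\,\frac1L\sum_x\mu_x(h_x-\bar h)\le\frac{\mu_*}2\,\E W_L\;.
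\]
Similarly, we multiply \eqref{e:Fourier} by $\sqrt{\omega_k}/L$ and sum over $k$. As
$|\hat s_k|=\sqrt{\omega_k}\,|\hat h_k|$, the result is
\[
\frac{\mu_*}2\bigl(\E s_0^2\bigr)^{1/2}\ge\frac1L\sum_{j=1}^{L-1}\frac1{4\sin(\pi j/L)}
\ge\frac1{4\pi}\sum_{j=1}^{L-1}\frac1{\min(j,L-j)}\ge\frac{\log(L/2)}{2\pi}\;.
\]
This completes the proof of \eqref{e:expl}.

For the last statement, take $\ell=L/2$ and $G=\Psi(\cdot/\ell)$. For $L$ large this is a
$(K,\ell)$-profile with an absolute constant $K$. Let $y$ be the initial value of $Y$.
By \eqref{e:grad}, $Y$ has drift $\ell^{-3}B$. Its predictable quadratic variation grows with
rate at most $C\sum_z(\Delta G(z))^2\le C\ell^{-3}$. For $t\le L^3$ we thus have
\[
\nu_t\bigl(|Y-y|>\delta^2\bigr)\le\delta^{-4}\,\E\bigl|Y(h(t))-y\bigr|^2
\le\frac{Ct}{\delta^4L^3}\;.
\]
On the other hand, \eqref{e:sc1} applied to the stationary process at time $L^3$ gives
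$\pi_L(|Y-y|\le\delta^2)\le C\delta$ as soon as $\ell\ge\delta^{-2}$. The claim follows by
choosing first $\delta$ and then $c$ small.
\end{proof}

\section{Technical estimates}
\label{s:tech}

Two lemmas remain to be proved. The first one was used in Section~\ref{s:time}, and holds
for every model satisfying Assumption~\ref{a:main}.

\begin{lemma}\label{l:gen}
Let $G$ be a $(K,\ell)$-profile, let $0<\lambda\le\ell$, and put
$\gamma=\frac12\lambda^2\sum_z(\Delta G(z))^2$. Then
\[
\CL e^{i\lambda Y}=\bigl(-\gamma+i\lambda\ell^{-3}B+\CE\bigr)\,e^{i\lambda Y}\;,\qquad
|\CE|\le C\gamma/\ell\;,
\]
where $C$ depends only on $K$ and $M$.
\end{lemma}

\begin{proof}
Put $\phi=\lambda\Delta G$ and $g=e^{i\phi}-1$, both viewed as smooth functions on $\R$,
and let $u=\lambda\ell^{-2}\le1/\ell$. By \eqref{e:profile},
\[
|\phi|\le Ku\;,\qquad|\phi'|\le Ku/\ell\;,\qquad|\phi''|\le Ku/\ell^2\;,\qquad
\gamma\ge\ell u^2/(2K)\;.
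\]
All the sums below involve only sites in an interval of length $\ell+4<L$. They
thus have $O(\ell)$ terms, and there is no difference between the ring and the line.

A deposition at $x$ multiplies $e^{i\lambda Y}$ by $1+g(x)$. A hop from $x$ to $y$
multiplies it by
\[
e^{i(\phi(y)-\phi(x))}=1+\bigl(1+\overline{g(x)}\bigr)\bigl(g(y)-g(x)\bigr)\;.
\]
Using \eqref{e:grad} and summing by parts, we find
\[
e^{-i\lambda Y}\CL e^{i\lambda Y}=\sum_xg(x)+\sum_x\mu_x\,\Delta g(x)
+\sum_x\sum_{y=x\pm1}q_{xy}\,\overline{g(x)}\,\bigl(g(y)-g(x)\bigr)\;.
\]
Since $\sum_x\phi(x)=0$, the first sum equals $-\gamma+O(\ell u^3)=-\gamma+O(u^2)$. For the
second one, note that
\[
(g-i\phi)''=i\phi''g-(\phi')^2e^{i\phi}=O(u^2/\ell^2)\;.
\]
This sum is therefore $i\sum_x\mu_x\Delta\phi(x)+O(u^2/\ell)=i\lambda\ell^{-3}B+O(u^2)$.
Each term of the third sum is $O(u^2/\ell)$, so the sum is $O(u^2)$. The lemma follows
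because $u^2\le2K\gamma/\ell$.
\end{proof}

The second lemma concerns the quantities $V$ and $\CD$ of Section~\ref{s:stat}. A very
rough surface can have a small value of $\CD$, but it has a fair chance of acquiring a
large one within unit time.

\begin{lemma}\label{l:diss}
Consider the DT or CV model on a fixed ring, and let $n\ge1$. Then
\[
V^{1-n}(s)\;\E_s\int_0^1\bigl(V^{n-1}\CD\bigr)(s(t))\,dt\longrightarrow\infty
\qquad\text{as }V(s)\to\infty\;.
\]
\end{lemma}

\begin{proof}
It suffices to show that every sequence $s^{(i)}$ with $V(s^{(i)})\to\infty$ has a
subsequence along which the expression diverges. We may thus assume that each coordinate of
$s^{(i)}$ is either constant or tends to $+\infty$ or to $-\infty$. The steps sum to zero, so
both infinite limits occur. Hence there are integers $x<y<x+L$ such that
$s^{(i)}_x\to+\infty$, $s^{(i)}_y\to-\infty$, and $s_z^{(i)}$ is constant for $x<z<y$.

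Up to an additive constant, the heights on $I=\{x+1,\dots,y\}$ do not depend on $i$.
They can be made equal by a fixed finite sequence of depositions, each at a site of $I$ which
has a strictly higher neighbour in $I$. In the CV model we append one further deposition at
$x+1$. Let $k\ge0$ be the total number of these depositions. Each has rate at least $1$, and
the total jump rate is at most $3ML$. Consider the event that exactly these jumps occur, in
order, during $[0,\frac12]$, and that no other jump occurs during $[0,1]$. Its probability
is at least $e^{-3ML}2^{-k}/k!$, uniformly in $i$.

On this event, for $t\in[\frac12,1]$ and $i$ large, we have
$V(s(t))\ge\frac12V(s^{(i)})$ and $s_x(t)\ge s_x^{(i)}>0$. In the DT model, $x$ is a kink
and $x+1$ is not, so $\mu_{x+1}-\mu_x\ge\frac12$. In the CV model, $n_{x+1}=0$ and
$n_x\ge1$, so $\mu_{x+1}-\mu_x\ge\frac12D(1-\vartheta)$. All terms of $\CD$ being
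non-negative, we conclude that $\CD(s(t))\ge c\,s_x^{(i)}$ with $c>0$ independent of $i$.
Since $\CD\ge0$ everywhere and $s_x^{(i)}\to\infty$, the proof is complete.
\end{proof}

\end{document}
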